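# Two-jet determination for minimal strongly pseudoconvex CR manifolds of class $C^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tumanov proved that $C^2$ CR diffeomorphisms of $C^4$ strongly pseudoconvex, Levi generating manifolds are determined by their 2-jets at a point. We replace the Levi generating condition by minimality, which allows arbitrary type and codimension, and we lower the smoothness of the manifolds to $C^2$. Second derivatives are needed for only one scalar component of the map. For globally defined diffeomorphisms of bounded smooth minimal manifolds, we prove 2-jet determination with no condition on the Levi form.

## 1. Introduction

Let $M\subset\mathbb C^n$ be a generic $C^2$ submanifold of codimension $k\ge1$ and CR dimension $m=n-k\ge1$, with complex tangent bundle $T^cM$. Write $\xi\cdot v=\sum\xi_jv_j$ and
$$N_q^*M=\{\xi\in\mathbb C^n:\ \operatorname{Re}\xi\cdot v=0\text{ for all }v\in T_qM\}.$$
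Every $\theta\in N_p^*M$ equals $2\partial\rho(p)$ for a real $C^2$ function $\rho$ vanishing on $M$. We call $\theta$ *positive* if the Levi form of $-\rho$ is positive definite on $T^c_pM$. The manifold $M$ is

- *strongly pseudoconvex* if it has a positive conormal at each point;
- *Levi generating* if the sections of $T^cM$ and their first brackets span $TM$;
- *minimal* if it contains no $C^1$ submanifold $\Sigma$ of smaller dimension with $T_q\Sigma\supset T_q^cM$ for all $q\in\Sigma$.

Thus "minimal" means minimal at every point in the sense of [T88]. Flows of sections of $T^cM$ locally preserve any such $\Sigma$, so their brackets are tangent to it. Hence Levi generating manifolds are minimal, and so are smooth manifolds of finite Bloom–Graham type.

### Known results

Two-jet determination for real-analytic Levi nondegenerate hypersurfaces is classical [CM]. Stationary discs were applied to $C^4$ hypersurfaces by Bertrand and Blanc-Centi [BB], and in higher codimension by Bertrand, Blanc-Centi and Meylan [BBM]. To our knowledge, the best 2-jet determination theorems in arbitrary codimension are the following.

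1. Tumanov [T20]: $M$ is $C^4$, strongly pseudoconvex and Levi generating, and the maps are $C^2$.
2. Tumanov [T22]: $M$ and the maps are $C^5$, $M$ is Levi nondegenerate and Levi generating, and its model quadric has no infinitesimal automorphisms of weight 3.
3. Bertrand and Meylan [BM]: $M$ is $C^4$ and strongly Levi nondegenerate, the maps are $C^3$, and the model quadric has a nondefective stationary lift. This last condition forces $M$ to be Levi generating.

All three require the Levi generating condition, and hence $k\le m^2$. For Levi nondegenerate manifolds of higher finite type, the general results give a jet order that grows with $k$. Baouendi, Ebenfelt and Rothschild [BER98] obtain order $k+1$ in the real-analytic case, and Kim and Zaitsev [KZ] treat the $C^\infty$ case. Without pseudoconvexity, no order works in all dimensions, even for nondegenerate quadrics (Meylan [Me], Gregorovič and Meylan [GM]).

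### New results

For a CR map $f$, let $Df(q)$ denote the complex linear extension of $df(q)$ to $\mathbb C^n$.

**Theorem A.** *Let $M,M'\subset\mathbb C^n$ be generic submanifolds of class $C^2$, with $M$ connected, strongly pseudoconvex and minimal. Let $f_1,f_2:M\to M'$ be CR local diffeomorphisms of class $C^2$. If $f_1$ and $f_2$ have the same 2-jet at a point $p$, then $f_1=f_2$.*

*It suffices that $f_1,f_2$ have the same 1-jet at $p$ and that the scalar functions $\theta'\cdot f_1$ and $\theta'\cdot f_2$ have the same 2-jet at $p$, where $\theta'=\theta\,Df_1(p)^{-1}$ for one positive $\theta\in N^*_pM$.*

Applied to a small neighbourhood of $p$, this contains the main theorem of [T20]. It also gives 2-jet determination of germs at every strongly pseudoconvex point of finite type, which is new even for real-analytic manifolds. For example, it applies to
$$\{(z,w)\in\mathbb C^k\times\mathbb C:\ \operatorname{Re}z_j=|w|^{2j},\ 1\le j\le k\},$$
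which is nowhere Levi generating when $k\ge2$.

The class $C^2$ is the lowest in which the Levi form and the 2-jet are defined at every point. The sphere shows that 1-jets do not suffice. The product of a sphere with $\mathbb R\subset\mathbb C$ shows that minimality cannot be omitted. We do not treat manifolds that are minimal at $p$ but have nonminimal points accumulating at $p$. This situation does not occur in the real-analytic or finite type cases.

For globally defined maps, pseudoconvexity can be dropped as well.

**Theorem B.** *(i) Let $M$ be a connected minimal generic $C^\infty$ submanifold that is a bounded subset of $\mathbb C^n$. Then a $C^\infty$ CR diffeomorphism of $M$ onto itself is determined by its 2-jet at any one point.*

*(ii) Let $\Omega\subset\mathbb C^n$ be a bounded domain, and let $p\in\partial\Omega$ lie on the boundary of an open ball contained in $\Omega$. If $f\in\operatorname{Aut}(\Omega)$ and $f(Z)=Z+o(|Z-p|^2)$ as $Z\to p$, then $f=\mathrm{id}$.*

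### Method

Like [T20], the proof of Theorem A uses the stationary discs of Lempert [L] and Tumanov [T01]. In [T20], nondefective stationary discs are found on the model quadric by linear algebra. This cannot work here, since all discs of the quadric are defective when it is not Levi generating.

Instead, we show that the endpoints of stationary discs of least defect $d$ contain a $C^1$ submanifold of codimension $d$ whose tangent spaces contain $T^cM$. Minimality then forces $d=0$. The link between the defect and evaluation maps on the space of *all* attached discs is due to [T88, BRT]. Since $M$ is only $C^2$, we cannot differentiate our discs at a given boundary point, and we use weighted integral estimates instead.

The proof of Theorem B, in Section 7, is independent of this.

## 2. The conormal bundle

We first recall some facts on CR functions. A $C^1$ function $u$ on $M$ is CR exactly when $du=\sum u_j\,dZ_j|_M$, where $Z_j$ are the coordinates of $\mathbb C^n$. Then $Du=(u_j)$. If $u$ is $C^2$, the $u_j$ are $C^1$ and CR, because $\sum du_j\wedge dZ_j=0$ gives $du_j\wedge dZ_1\wedge\dots\wedge dZ_n=0$.

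A CR diffeomorphism $f$ has invertible $Df$ and a CR inverse. It acts on conormal bundles by
$$f_*(q,\xi)=(f(q),\xi\,Df(q)^{-1}).$$

The Baouendi–Treves theorem ([BT]; see [Bo, Ch. 13] for $C^2$ manifolds) says that a $C^1$ CR function is, near each point, a uniform limit of entire functions. Its composition with the boundary of a sufficiently small analytic disc attached to $M$ therefore extends holomorphically to the unit disc.

Fix $p\in M$ and a positive $\theta\in N^*_pM$. Choose holomorphic coordinates $(z,w)\in\mathbb C^k\times\mathbb C^m$, $z=x+iy$, in which $p=0$, $\theta=(e_1,0)$, and $M$ is given by $x=h(y,w)$, where
$$h\in C^2,\quad h(0)=0,\quad dh(0)=0,\quad h_1=\tfrac12|w|^2+o(|y|^2+|w|^2).\tag{1}$$
To arrange the last condition, first normalize the Hermitian part in $w$ of the quadratic Taylor polynomial of $h_1$. The remaining quadratic terms equal $\operatorname{Re}g(iy,w)$ for a holomorphic quadratic form $g$. Then replace $z_1$ by $z_1-g(z,w)$.

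The conormals at a point of $M$ are
$$\xi=(\alpha,\beta)=\big(c+i\,\partial_y(c\cdot h),\ -2\partial_w(c\cdot h)\big),\qquad c\in\mathbb R^k.\tag{2}$$
Put $a=\alpha-e_1$ and $U=(z,w,a,\beta)\in\mathbb C^{2n}$. Near $U=0$, the bundle $N^*M$ is the $C^1$ manifold of real dimension $2n$ defined by $\Lambda U=R(U)$, where
$$\Lambda U=(\operatorname{Re}z,\ \operatorname{Im}a,\ \beta+\bar w),\qquad R(U)=\big(h,\ \partial_y(c\cdot h),\ \bar w-2\partial_w(c\cdot h)\big),$$
and $c=e_1+\operatorname{Re}a$. By (1), $R$ is $C^1$, $R(0)=0$ and $dR(0)=0$.

We write vectors of $\mathbb C^{2n}$ as $V=(\psi,\eta)$, with $\psi=(V_z,V_w)$ and $\eta=(V_a,V_\beta)$. Fix $\varepsilon\in(0,\frac14)$, depending only on $n$ and small enough for the contraction arguments below. Let $\mathcal B$ be a small ball about $U=0$ on which $\|dR\|\le\varepsilon$, and let $\mathcal N=N^*M\cap\mathcal B$.

After shrinking $\mathcal B$, every difference $V$ of two points of $\mathcal N$ satisfies
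$$|\operatorname{Re}V_z|\le\varepsilon|\psi|,\qquad-\operatorname{Re}\eta\cdot\psi\ge|V_w|^2-\varepsilon|\psi|^2.\tag{3}$$
The first inequality follows from $dh(0)=0$. For the second, let the points be $(q,\xi)$ and $(q',\xi')$. By (1), (2) and Taylor's formula,
$$\operatorname{Re}\xi\cdot(q'-q)=c\cdot\big(h(q')-h(q)-dh(q)(q'-q)\big)\ge\tfrac12|V_w|^2-\tfrac\varepsilon2|\psi|^2.$$
Now interchange the points and add. Passing to limits of secants shows that (3) also holds for tangent vectors of $\mathcal N$.

Let $\mathbb T$ be the unit circle, with variable $\zeta$. Call $V=(\psi,\eta)\in L^1(\mathbb T,\mathbb C^{2n})$ *admissible* if $\psi$ and $\zeta\eta$ have no negative Fourier coefficients, and put $\operatorname{res}V=\hat\eta(-1)\in\mathbb C^n$. The next lemma is a boundary version of Lempert's uniqueness argument; compare [BK].

**Lemma 1.** *Let $\sigma=|1-\zeta|^2$ or $\sigma=\operatorname{Im}\zeta$. Suppose that $V$ is admissible, satisfies (3) almost everywhere, and $V/\sigma\in L^2$. Then $\psi=0$, and $\eta/\sigma$ belongs to the Hardy space $H^2$.*

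*Proof.* The function $\sigma$ is real, and $\zeta\sigma$ is a polynomial with all its zeros on $\mathbb T$. By Smirnov's theorem, $\psi/\sigma$ and $\eta/\sigma$ belong to $H^2$, and $\psi/\sigma$ vanishes at the origin. Hence $\int_{\mathbb T}\sigma^{-2}\eta\cdot\psi\,|d\zeta|=0$, and (3) gives
$$\|V_w/\sigma\|_2^2\le\varepsilon\|\psi/\sigma\|_2^2,\qquad\|V_z/\sigma\|_2^2=2\|\operatorname{Re}V_z/\sigma\|_2^2\le2\varepsilon^2\|\psi/\sigma\|_2^2.$$
Since $\varepsilon+2\varepsilon^2<1$, we get $\psi=0$. ∎

## 3. Stationary discs

Let $W=W^{1,2}(\mathbb T)$. It is an algebra and embeds in $C^{1/2}(\mathbb T)$. For $1<r<\infty$ and $Q\in\{1-\zeta,\ 1-\zeta^2,\ (1-\zeta)^2\}$, put
$$E_Q^r=\{\text{polynomials of degree}<\deg Q\}\oplus QL^r,$$
with norm $|\ell|+\|v\|_r$ for the element $\ell+Qv$. The sum is direct, because $\ell/Q\notin L^1$ when $\ell\ne0$. The value of $\ell+Qv$ at a zero of $Q$ is defined to be that of $\ell$. For continuous functions this is the usual value. The space $E^r_Q$ contains all trigonometric polynomials, and complex conjugation is bounded on it.

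Let $P$ be the projection onto the Fourier modes of index $\ge1$. It is bounded on $W$. It is also bounded on $E_Q^r$, by M. Riesz's theorem, since $P(Qv)-QPv$ is a polynomial of degree at most 2 with coefficients $O(\|v\|_1)$.

For $g=(g_1,g_2,g_3):\mathbb T\to\mathbb R^k\times\mathbb R^k\times\mathbb C^m$ and $s=(s',s'')\in\mathbb C^k\times\mathbb C^m$, set
$$\Phi(g,s)=\big(2Pg_1,\ \ P\bar g_3-\overline{s''}\zeta,\ \ 2iPg_2+2\operatorname{Re}(s'\bar\zeta),\ \ Pg_3+s''\bar\zeta\big)$$
and $K(g,s)=\Phi(g,s)-\Phi(g,s)(1)$. The real linear operator $K$ is bounded in $W$ and in each $E^r_Q$.

Comparing Fourier coefficients gives two facts. First, if $g(1)=0$, then $V=K(g,s)$ is admissible, with $\Lambda V=g$, $V(1)=0$ and $\operatorname{res}V=s$. Second, every admissible $V\in L^r$ satisfies
$$V=\Phi(\Lambda V,\operatorname{res}V)+\text{constant}.\tag{4}$$

**Lemma 2.** *There are a ball $S\subset\mathbb C^n$ about $0$ and admissible maps $U_s=(\varphi_s,\xi_s-\theta):\mathbb T\to\mathcal N$, $s\in S$, with $U_s(1)=0$ and $\operatorname{res}U_s=s$, such that*
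$$\|U_s\|_W+\|U_s/(1-\zeta)\|_4\le C|s|,\qquad\|U_t-U_s\|_\infty\le C|t-s|^{1/2},\tag{5}$$
$$\varphi_s(-1)=(0,2\overline{s''})+o(|s|)\quad\text{as }s\to0.\tag{6}$$

Thus $\varphi_s$ is a stationary disc with lift $\xi_s$.

*Proof.* Consider the set of $U\in W$ with $U(1)=0$ and
$$\|U\|_*:=\|U\|_W+\|U/(1-\zeta)\|_4\le b.$$
Take $b$ so small that these maps have values in a compact subset of $\mathcal B$. By weak compactness and Fatou's lemma, this set is complete in the metric $\|(U-U')/(1-\zeta)\|_2$.

We have
$$\|K(R(U),s)\|_*\le C_0(\varepsilon\|U\|_*+|s|),$$
and $U\mapsto K(R(U),s)$ is $C_0\varepsilon$-Lipschitz in the metric. Here $C_0$ depends only on $n$, so we may assume $C_0\varepsilon\le\frac12$. For small $s$ there is therefore a fixed point $U_s$. It satisfies $\Lambda U_s=R(U_s)$, the first estimate in (5), and $\|U_t-U_s\|_2\le C|t-s|$.

The second estimate in (5) follows from $\|u\|_\infty^2\le C\|u\|_2\|u\|_W$. Finally, $dR(0)=0$ gives $\|R(U_s)\|_W=o(|s|)$. Thus $U_s=K(0,s)+o(|s|)$ in $W$, which proves (6). ∎

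## 4. A map tangent to the identity fixes the discs

**Proposition 3.** *Let $f=\mathrm{id}+X$ be a germ at $0$ of a $C^2$ CR diffeomorphism of $M$ to itself. Suppose that $X(q)=O(|q|^2)$ and $\theta\cdot X(q)=o(|q|^2)$. Then $f\circ\varphi_s=\varphi_s$ on $\mathbb T$ for all sufficiently small $s$.*

*Proof.* The matrix $B=(Df)^{-1}-I$ has $C^1$ CR entries, and $B(0)=0$. Let $u$ consist of the first $k$ components of $\theta B$. The $C^2$ function $\theta\cdot X$ has zero 2-jet at $0$, and $\theta B=-D(\theta\cdot X)+O(|q|^2)$. Hence $u(q)=o(|q|)$.

Let $U\in\mathcal N$ be a point near $0$, corresponding to $(q,\xi)$, and put
$$V=f_*U-U=(X(q),\xi B(q)).$$
Then $\psi=O(|U|^2)$ and $V_a=u(q)+O(|U|^2)$. By (2),
$$|\operatorname{Im}V_a|+|V_\beta|\le C(|\psi|+|q||V_a|)\le C|U|^2.\tag{7}$$
Choosing the conormal with $c=e_1$, for which $|U|\le C|q|$, we obtain $\operatorname{Im}u(q)=O(|q|^2)$.

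We claim that, in the coordinates $(y,w)$ on $M$,
$$u(y,w)=u(y,0)+O(|y|^2+|w|^2).\tag{8}$$
Let $w\ne0$, $t=|y|+|w|$, and $g(\tau)=u(y,\tau w/|w|)$ for $|\tau|\le2t$. Since $u$ is CR and $dz=dh=O(t)$ on this slice, we have $\partial g/\partial\bar\tau=O(t)$. The Cauchy–Green transform $g_0$ of $\partial g/\partial\bar\tau$ over this disc is therefore $O(t^2)$. The function $g-g_0$ is holomorphic, with imaginary part $O(t^2)$. By the Borel–Carathéodory inequality, its oscillation on $|\tau|\le t$ is $O(t^2)$. This proves (8), and so
$$|V_a|\le o(|y|)+C|U|^2.\tag{9}$$

Now substitute $U=U_s(\zeta)$, with $s$ small. The resulting map $V(\zeta)$ is continuous, vanishes at $1$, and satisfies (3). It is admissible by the Baouendi–Treves theorem, applied to $X$ and $B$.

Let $Q=(1-\zeta)^2$, and let $z=x+iy$ be the $z$-component of $\varphi_s$. By (5), $|U_s|^2\in QL^2$. Hence $\psi$, $V_\beta$, $\operatorname{Im}V_a$ and $x=h(y,w)$ all belong to $QL^2$. By (4), $z$ and $V_a$ belong to $E_Q^2$. Both vanish at $1$, so there are $\lambda,\mu\in\mathbb C^k$ with
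$$z-\lambda(1-\zeta)\in QL^2,\qquad V_a-\mu(1-\zeta)\in QL^2.$$

On the arc $|1-\zeta|<t$, any element of $QL^2$ has $L^1$ norm $o(t^2)$ as $t\to0$. In particular, $y$ has $L^1$ norm $O(t^2)$ there. Integrating (9) over this arc gives $|\mu|t^2=o(t^2)$, so $\mu=0$. Thus $V\in QL^2$, and Lemma 1 gives $X\circ\varphi_s=0$. ∎

## 5. The discs fill an open set

Let $D_s$ be the real vector space of all $\xi\in H^2(\mathbb T,\mathbb C^n)$ with $\xi(\zeta)\in N^*_{\varphi_s(\zeta)}M$ almost everywhere. Its dimension $d(s)$ is the *defect* of $\varphi_s$.

For $\xi\in D_s$, the function $c=\operatorname{Re}\alpha$ satisfies, by (2),
$$c=\hat c(0)+\operatorname{Re}\big(2iP(c\cdot(\partial_yh\circ\varphi_s))\big).$$
The last term is an operator in $c$ of norm $O(|s|)$ on both $L^2$ and $W$. By the Neumann series and (2), $\xi\in W$ and $\|\xi-(\hat c(0),0)\|_W\le C|s||\hat c(0)|$. After shrinking $S$, we get
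$$\|\xi\|_W\le C|\xi(-1)|\qquad(s\in S,\ \xi\in D_s).\tag{10}$$
So $L_s=\{\xi(-1):\xi\in D_s\}$ is a subspace of $N^*_{\varphi_s(-1)}M$ of dimension $d(s)\le k$.

If $s_j\to s$, then every limit of vectors in $L_{s_j}$ lies in $L_s$, by (5), (10) and the Arzelà–Ascoli theorem. Therefore $d$ is upper semicontinuous, and $L_s$ varies continuously on any set where $d$ is constant.

**Proposition 4.** *Suppose that $M$ is minimal. Every nonempty open set $S_1\subset S$ contains a point $s_0$ such that $d(s_0)=0$ and $\{\varphi_s(-1):s\in S_1\}$ is a neighbourhood of $\varphi_{s_0}(-1)$ in $M$.*

In particular, the nondefective discs form an open dense subset of the family. This extends the existence theorem for nondefective stationary discs in [T20].

*Proof.* Choose $s_0$ minimizing the defect on $S_1$, and put $d=d(s_0)$. Then $d(s)=d$ near $s_0$. Set
$$Q=1-\zeta^2,\qquad r=8/7,\qquad Y=QL^r,\qquad\|V\|_Y=\|V/Q\|_r,\qquad A_0=dR\circ U_{s_0}.$$

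**Step 1: the linearized problem.** Let $J$ be the real space of admissible $V\in Y$ with $\Lambda V=A_0V$. We show that $\dim J\le d$.

Let $\Pi:E^r_Q\to QL^r$ be the projection. By (4), each $V\in J$ satisfies
$$V=\Pi K(A_0V,0)+\Pi K(0,\operatorname{res}V).$$
By the choice of $\varepsilon$, the operator $V\mapsto\Pi K(A_0V,0)$ has norm at most $\frac12$ on both $QL^r$ and $QL^2$. The last term lies in $QL^2$, so $V\in QL^2$.

Almost every $V(\zeta)$ is tangent to $\mathcal N$ at $U_{s_0}(\zeta)$. Lemma 1 gives $\psi=0$ and $\eta/\operatorname{Im}\zeta\in H^2$. A vertical tangent vector of $N^*M$ belongs to the fibre, so $\eta/\operatorname{Im}\zeta\in D_{s_0}$. This embeds $J$ in $D_{s_0}$.

Choose a real subspace $F\subset\mathbb C^n$ of dimension $2n-d$ with $F\cap\operatorname{res}J=\{0\}$. We claim that
$$\|V\|_Y\le C\|(\Lambda-A)V\|_Y\tag{11}$$
for all admissible $V\in Y$ with $\operatorname{res}V\in F$, and all $A$ sufficiently close to $A_0$ in $L^\infty$.

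It suffices to prove this for $A=A_0$. By (4) and the smallness of $\varepsilon$, every admissible $V\in Y$ satisfies
$$\|V\|_Y\le C\big(\|(\Lambda-A_0)V\|_Y+|\operatorname{res}V|\big).\tag{12}$$
If (11) failed, there would be admissible $V_j$ of norm one with $\operatorname{res}V_j\in F$ and $(\Lambda-A_0)V_j\to0$ in $Y$. Along a subsequence the residues converge. By (12), $V_j$ then converges to some $V\in J$ of norm one with $\operatorname{res}V\in F$. Thus $\operatorname{res}V=0$, which contradicts (12).

**Step 2: the endpoint controls the disc.** Let $S_2\subset S_1$ be a small open ball about $s_0$ in the affine space $s_0+F$. For $s,t\in S_2$, put
$$V=U_t-U_s=(\psi,\eta),\qquad\delta=|V(-1)|\le1,\qquad\chi=\tfrac12(1-\zeta),\qquad V_0=V-\chi V(-1).$$
Then $\Lambda V=AV$, where $A=\int_0^1dR(U_s+\tau V)\,d\tau$. By (5), $A$ is uniformly close to $A_0$ when $S_2$ is small.

The map $V_0$ is admissible, vanishes at $\pm1$, and has residue $t-s\in F$. It is bounded in $W$, so $|V_0|\le C|Q|^{1/2}$ and $V_0\in Y$. Since $(\Lambda-A)V_0=-(\Lambda-A)(\chi V(-1))$, we have
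$$|(\Lambda-A)V_0|\le C\min(\delta|\chi|,|V_0|)\le C|1-\zeta|\min(\delta,|1+\zeta|^{1/2}).$$
Consequently,
$$\|(\Lambda-A)V_0\|_Y^r\le C\int_0^\pi\frac{\min(\delta,\sqrt\tau)^r}{\tau^r}\,d\tau\le C\delta^{2-r}.$$
Since $2/r-1=3/4$, the estimates (11) and (5) give, in turn,
$$\|V_0\|_Y\le C\delta^{3/4},\qquad|t-s|\le C\delta^{3/4},\qquad\|V_0\|_\infty\le C\delta^{3/8}.\tag{13}$$
In particular, $s\mapsto U_s(-1)$ is injective on $S_2$.

**Step 3: a tangency estimate.** We show that, for $s\ne t$ in $S_2$,
$$|\ell\cdot(\varphi_t(-1)-\varphi_s(-1))|\le C|\ell|\,\delta^{9/8}\qquad(\ell\in L_s).\tag{14}$$
Let $\xi\in D_s$ with $|\xi(-1)|=1$, and put $g=\xi\cdot\psi$. The function $g$ extends holomorphically, vanishes at $1$, and is bounded in $W$ by (10). Since $\xi$ is conormal along $\varphi_s$ and $M$ is $C^2$, we have $|\operatorname{Re}g|\le C|\psi|^2$ on $\mathbb T$. In particular, $|\operatorname{Re}g(-1)|\le C\delta^2$.

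Let $G$ be the real part of the holomorphic function $g-\chi\operatorname{Re}g(-1)$. It vanishes at $\pm1$ and satisfies
$$|G|\le C|1+\zeta|^{1/2},\qquad|G|\le C|V_0|^2+C\delta^2|1-\zeta|.$$
The integral formula for the conjugate function, at the two points $\pm1$, gives
$$|\operatorname{Im}g(-1)-\operatorname{Im}g(1)|\le C\int_{\mathbb T}\frac{|G|}{|Q|}\,|d\zeta|.$$
Use the first bound for $G$ where $|1+\zeta|<\delta^4$, and the second elsewhere. By (13), the integral is at most
$$C\delta^2+C\|V_0\|_\infty\|V_0\|_Y+C\delta^2\log(2/\delta)\le C\delta^{9/8}.$$
This proves (14).

**Step 4: the endpoints form a submanifold.** Use $(y,w,c)\in\mathbb R^{2n}$ as $C^1$ coordinates on $\mathcal N$, and let $\gamma(s)$ be the coordinate vector of $U_s(-1)$. Let $H_s\subset\mathbb R^{2n}$ be the space of tangent vectors at $\gamma(s)$ whose projection to $T_{\varphi_s(-1)}M$ is annihilated by $L_s$.

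By genericity, a nonzero conormal restricts to a nonzero, purely imaginary form on the tangent space of $M$. Hence $\dim H_s=2n-d$, and $H_s$ is continuous in $s\in S_2$. The vector $\varphi_t(-1)-\varphi_s(-1)$ differs by $O(\delta^2)$ from the tangent vector at $\varphi_s(-1)$ with the same $(y,w)$-components. So (14) implies
$$\operatorname{dist}(\gamma(t)-\gamma(s),H_s)\le C|\gamma(t)-\gamma(s)|^{9/8}.\tag{15}$$

Shrink $S_2$ so that all the spaces $H_s$, and by (15) all secants of $\Gamma=\gamma(S_2)$, make an angle less than $\pi/4$ with $H_{s_0}$. The composition of $\gamma$ with the orthogonal projection onto $H_{s_0}$ is then continuous and injective. Since $\dim S_2=\dim H_{s_0}$, invariance of domain shows that it is a homeomorphism onto an open set.

Thus $\Gamma$ is a Lipschitz graph over an open subset of $H_{s_0}$. By (15), this graph is differentiable at every $\gamma(s)$, with tangent space $H_s$. These spaces vary continuously, so $\Gamma$ is a $C^1$ submanifold.

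Each $H_s$ contains all the $c$-directions, so $c:\Gamma\to\mathbb R^k$ is a submersion. Its level set through $\gamma(s_0)$ is identified with a $C^1$ submanifold $\Sigma\subset M$ of codimension $d$. The points of $\Sigma$ have the form $\varphi_s(-1)$ with $s\in S_2$, and the tangent space at such a point is the annihilator of $L_s$.

Conormals annihilate $T^cM$, so $T\Sigma\supset T^cM|_\Sigma$. Minimality forces $d=0$, and then $\Sigma$ is open in $M$. ∎

## 6. Proof of Theorem A

Let $O$ be the interior of $\{f_1=f_2\}$ in $M$, and let $\overline O$ be its closure in $M$.

Assume the weaker jet hypothesis at $p$, and write the germ $f_2^{-1}\circ f_1$ as $\mathrm{id}+X$. Then $X(q)=O(|q-p|^2)$. For any $C^2$ CR map $g$, Taylor's formula gives
$$g(q+X(q))-g(q)=Dg(p)X(q)+O(|q-p|^3).$$
Taking $g=f_2$ shows that $\theta\cdot X=o(|q-p|^2)$. Taking $g$ to be the change of coordinates of Section 2 shows that the hypotheses of Proposition 3 hold in those coordinates.

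Hence $f_1=f_2$ at $\varphi_s(-1)$ for all small $s$. By Proposition 4, $\varphi_s(-1)\in O$ for a dense set of small $s$. By continuity, $\varphi_s(-1)\in\overline O$ for all small $s$. Taking $s=0$, and then using (6), we obtain
$$p\in\overline O,\qquad\operatorname{dist}(p+\tau v,\overline O)=o(|\tau|)\quad\text{for all }v\in T_p^cM.\tag{16}$$

At every point of $\overline O$ the two maps have the same 2-jet. So (16) holds at every point of $\overline O$.

The Nagumo–Bony–Brezis theorem [Br] states that a closed set $E$ is invariant under the flow of a locally Lipschitz vector field $v$ if $\operatorname{dist}(q+\tau v(q),E)=o(|\tau|)$ for all $q\in E$. Applied in charts of $M$, it shows that $\overline O$ is invariant under the flows of all compactly supported $C^1$ sections of $T^cM$.

These flows generate a transitive group, by the following standard orbit argument (cf. [Su]). Fix $q\in M$ and consider all the $C^1$ maps
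$$(t_1,\dots,t_N)\mapsto\exp(t_1v_1)\circ\dots\circ\exp(t_Nv_N)(q),$$
where the $v_j$ are such sections. Choose a map and a point at which the rank is the largest possible. The image of a small neighbourhood of that point is a $C^1$ submanifold. Its tangent spaces contain $T^cM$, since otherwise one more flow would increase the rank. By minimality it is open.

So each orbit has an interior point, and is therefore open. Since $M$ is connected, there is only one orbit. Thus $\overline O=M$ and $f_1=f_2$. ∎

## 7. Proof of Theorem B

We use the spectral synthesis argument behind Gelfand's theorem that an invertible isometry with spectrum $\{1\}$ is the identity [G].

**Setting.** In (i), it suffices to show that an automorphism $f$ with the 2-jet of the identity at $p$ is the identity near $p$. The set of such points is then open and closed.

Take $p=0$ and write $M$ locally as $x=h(y,w)$, with $h(0)=0$ and $dh(0)=0$. Let $\mathcal A$ be the Banach space of bounded continuous CR functions on $M$. It contains the coordinate functions, and $Tg=g\circ f$ is an invertible isometry of $\mathcal A$.

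By the Baouendi–Treves theorem, all $g\in\mathcal A$ are uniform limits of polynomials on a fixed neighbourhood $\omega_0$ of $0$ in $M$. Put $\omega=\omega_0\cap f^{-1}(\omega_0)$. By Tumanov's extension theorem [T88], there is a wedge
$$\mathcal W=\{|y|<b,\ |w|<b,\ |x-h|<b,\ x-h\in\mathcal C\},$$
with $\mathcal C\subset\mathbb R^k$ an open convex cone, to which every continuous CR function $g$ on $\omega$ has a unique holomorphic extension $\tilde g$, continuous up to the edge. It satisfies $|\tilde g|\le\sup_\omega|g|$. If $g$ is smooth, then $\tilde g$ is smooth up to the edge in a smaller wedge. See [BER99, Chs. II, VII, VIII] for these facts.

Put $F=\tilde f$. Its Taylor polynomials at $0$ are holomorphic, and $M$ is generic. So, after shrinking $\mathcal W$,
$$F(Z)=Z+o(|Z|^2),\qquad\widetilde{Tg}(Z)=\tilde g(F(Z))\quad\text{whenever }Z,F(Z)\in\mathcal W.\tag{17}$$
The second identity holds for polynomials, and hence for all $g\in\mathcal A$ by approximation.

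In (ii), take $\mathcal A=H^\infty(\Omega)$, $Tg=g\circ f$ and $F=f$. Let $\mathcal W$ be a wedge with $k=1$ inside the given ball, with edge on its boundary sphere at $p=0$. Let $\tilde g=g|_{\mathcal W}$. Then (17) holds again.

In both cases it suffices to prove that $F=\mathrm{id}$ on $\mathcal W$.

**Finite differences.** Fix $v=(x_0,w_0)\in\mathcal C\times\mathbb C^m$. At the point $\tau v$ we have $x-h=(\operatorname{Re}\tau)x_0+O(|\tau|^2)$. Hence $\tau v\in\mathcal W$ for all $\tau$ in a disc $\Delta=\{|\tau-r|<r\}$, where $r>0$ can be chosen locally uniformly in $v$.

There is also $\kappa>0$ such that the ball $B(\delta v,2\kappa\delta)$ lies in $\mathcal W$ for all small $\delta>0$. On this ball $|F-\mathrm{id}|\le\epsilon_\delta\delta^2$, where $0<\epsilon_\delta\to0$ as $\delta\to0$.

Let $N\ge1$ satisfy $N\epsilon_\delta\delta\le\kappa/2$. Suppose $|\tilde g|\le1$ on a concentric ball of radius at most $2\kappa\delta$. By (17) and Cauchy's estimate, the extension of $(T-I)g$ is bounded by $2N\epsilon_\delta\delta/\kappa$ on the ball whose radius is smaller by $\kappa\delta/N$. Iterating $N$ times, we get
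$$\big|\big((T-I)^Ng\big)^\sim\big|\le(2N\epsilon_\delta\delta/\kappa)^N\|g\|\quad\text{on }B(\delta v,\kappa\delta),\qquad g\in\mathcal A.\tag{18}$$

**Functional calculus.** For $\chi\in W=W^{1,2}(\mathbb T)$, put $\chi(T)=\sum_{j\in\mathbb Z}\hat\chi(j)T^j$. This assignment is multiplicative, and $\|\chi(T)\|\le\sum|\hat\chi(j)|\le C\|\chi\|_W$.

Suppose that $\chi$ is smooth and vanishes near $1$. For each $N\ge1$ we can write $\chi=(\zeta-1)^N\chi_N$, with $\|\chi_N(T)\|\le C_\chi^N$ for a constant $C_\chi\ge1$. Let $g\in\mathcal A$, and let $u$ be the extension of $\chi(T)g$. We claim that $u=0$.

We may assume $\|g\|\le1$ and $|u|\le1$. Apply (18) to $\chi_N(T)g$, with $N=\lfloor\kappa/(4C_\chi\epsilon_\delta\delta)\rfloor$. This gives
$$|u|\le2^{-N}\ \text{ on }B(\delta v,\kappa\delta),\qquad\text{and}\qquad N\delta\to\infty\ \text{ as }\delta\to0.$$

Fix $0<\kappa'<\min(\frac12,\kappa/|v|)$. The Green function of $\Delta$ with pole at $\delta$ is at most $\log(3/\kappa')$ on the circle $|\tau-\delta|=\kappa'\delta$, and at least $\delta/r$ at $\tau=r$. The maximum principle for $\log|u(\tau v)|$, on the part of $\Delta$ outside this circle, gives
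$$\log|u(rv)|\le-\frac{N\delta\log2}{r\log(3/\kappa')}\longrightarrow-\infty.$$
Varying $v$, we see that $u$ vanishes on an open piece of the generic plane $\mathbb R^k\times\mathbb C^m$ inside $\mathcal W$. Hence $u=0$.

Finally, $\zeta-1$ is a limit in $W$ of smooth functions vanishing near $1$, because cutting it off on an arc of length $t$ changes it by $O(\sqrt t)$ in $W$. So the extension of $(T-I)g$ vanishes for every $g\in\mathcal A$. Taking the coordinate functions for $g$ gives $F=\mathrm{id}$. ∎

## References

[BER98] M. S. Baouendi, P. Ebenfelt, L. P. Rothschild, *CR automorphisms of real analytic manifolds in complex space*, Comm. Anal. Geom. 6 (1998), 291–315.

[BER99] M. S. Baouendi, P. Ebenfelt, L. P. Rothschild, *Real Submanifolds in Complex Space and Their Mappings*, Princeton Univ. Press, 1999.

[BRT] M. S. Baouendi, L. P. Rothschild, J.-M. Trépreau, *On the geometry of analytic discs attached to real manifolds*, J. Differential Geom. 39 (1994), 379–405.

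[BT] M. S. Baouendi, F. Treves, *A property of the functions and distributions annihilated by a locally integrable system of complex vector fields*, Ann. of Math. 113 (1981), 387–421.

[BB] F. Bertrand, L. Blanc-Centi, *Stationary holomorphic discs and finite jet determination problems*, Math. Ann. 358 (2014), 477–509.

[BBM] F. Bertrand, L. Blanc-Centi, F. Meylan, *Stationary discs and finite jet determination for non-degenerate generic real submanifolds*, Adv. Math. 343 (2019), 910–934.

[BM] F. Bertrand, F. Meylan, *Nondefective lifts of stationary discs and the 2-jet determination problem*, arXiv:2611.26498.

[Bo] A. Boggess, *CR Manifolds and the Tangential Cauchy–Riemann Complex*, CRC Press, 1991.

[Br] H. Brezis, *On a characterization of flow-invariant sets*, Comm. Pure Appl. Math. 23 (1970), 261–263.

[BK] D. Burns, S. Krantz, *Rigidity of holomorphic mappings and a new Schwarz lemma at the boundary*, J. Amer. Math. Soc. 7 (1994), 661–676.

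[CM] S. S. Chern, J. K. Moser, *Real hypersurfaces in complex manifolds*, Acta Math. 133 (1974), 219–271.

[G] I. Gelfand, *Zur Theorie der Charaktere der Abelschen topologischen Gruppen*, Mat. Sb. 9 (1941), 49–50.

[GM] J. Gregorovič, F. Meylan, *Construction of counterexamples to the 2-jet determination Chern–Moser theorem in higher codimension*, Math. Res. Lett. 29 (2022), 399–420.

[KZ] S.-Y. Kim, D. Zaitsev, *Equivalence and embedding problems for CR-structures of any codimension*, Topology 44 (2005), 557–584.

[L] L. Lempert, *La métrique de Kobayashi et la représentation des domaines sur la boule*, Bull. Soc. Math. France 109 (1981), 427–474.

[Me] F. Meylan, *A counterexample to the 2-jet determination Chern–Moser theorem in higher codimension*, arXiv:2003.11783.

[Su] H. J. Sussmann, *Orbits of families of vector fields and integrability of distributions*, Trans. Amer. Math. Soc. 180 (1973), 171–188.

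[T88] A. Tumanov, *Extension of CR-functions into a wedge from a manifold of finite type*, Mat. Sb. 136 (1988), 128–139.

[T01] A. Tumanov, *Extremal discs and the regularity of CR mappings in higher codimension*, Amer. J. Math. 123 (2001), 445–473.

[T20] A. Tumanov, *Stationary discs and finite jet determination for CR mappings in higher codimension*, Adv. Math. 371 (2020); arXiv:1912.03782.

[T22] A. Tumanov, *Infinitesimal automorphisms of quadrics and second jet determination for CR mappings*, arXiv:2207.05307.
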